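\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{THM}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\EE}{\mathcal E}
\newcommand{\BB}{\mathcal B}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Neighborhoods of curves without functions]{Neighborhoods of compact curves without functions or geometric structures}
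\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Neighborhoods of curves, meromorphic functions, foliations, Ueda theory, small divisors}

\begin{abstract}
We determine all pairs $(C,N)$ such that the compact curve $C$ embeds in a complex surface, with normal bundle $N$, so that all meromorphic functions near $C$ are constant. This happens exactly when $\deg N>0$, or $\deg N=0$ and the genus is at least two, or $\deg N=0$, the genus is one and $N$ fails the Brjuno condition. In these cases a generic neighborhood has no foliation, no web, and no other non-trivial meromorphic geometric structure. For every genus other than one we also solve the problem in arbitrary codimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a compact connected Riemann surface of genus $g$ and let $N$ be a holomorphic line bundle on $C$. We consider germs $(S,C)$ of smooth complex surfaces along $C$ with normal bundle $N$, so that $C\cdot C=\deg N$. We write $\MM(S,C)$ for the field of germs of meromorphic functions along $C$.

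For $C\cdot C<0$ this field is large, because the curve can be contracted \cite{Grauert}.

For $C\cdot C=0$ the situation depends on the genus. A rational curve has a product neighborhood \cite{Savelev}. For an elliptic curve, Arnold \cite{Arnold} proved that the neighborhood is linearizable if $N$ is Diophantine. For some Liouville bundles he constructed neighborhoods in which other elliptic curves accumulate on $C$. Mishustin \cite{Mishustin} found neighborhoods in which an elliptic curve is not a leaf of a foliation, and the analytic classification for torsion $N$ is studied in \cite{LTV}. In any positive genus, Ueda \cite{Ueda} gave a criterion for $C$ to have pseudoconcave neighborhoods.

For $C\cdot C>0$ the transcendence degree of $\MM(S,C)$ is at most two \cite{Andreotti}. Falla Luza and Loray \cite{FL} proved that a rational curve of any positive self-intersection has neighborhoods with no singular foliation, hence with $\MM(S,C)=\CC$. Further examples with $\MM(S,C)=\CC$ were obtained in \cite{FLS}, following Lvovski \cite{Lvovski}, for plane curves of degree $d\ge2$ and $C\cdot C>d^2$. Falla Luza, Loray and Pereira \cite{FLP} showed that every projective manifold of dimension $n$ has neighborhoods of any dimension $\ge 2n$ without functions, foliations or webs. Falla Luza and Rosas \cite{FR} prescribed the number of foliations near a curve. In \cite{FLP,FR} the normal bundle is ample and is dictated by the construction.

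Our purpose is to decide the question for every curve and every normal line bundle. When $g=1$ and $\deg N=0$, let $\Omega(k)$ be the distance, in the flat torus $\Pic^0(C)$, from $N$ to the set of torsion points of order at most $k$. We say that $N$ satisfies the \emph{Brjuno condition} if it is not torsion and
\[
\sum_{k\ge1}\frac1{k^2}\log\frac1{\Omega(k)}<\infty .
\]
This is the usual condition \cite{Brjuno}, since $\Omega(k)\le\min_{1\le j\le k}\dist(N^j,\OO_C)\le k\,\Omega(k)$.

\begin{THM}\label{T1}
There is a germ of surface $(S,C)$ with normal bundle $N$ and $\MM(S,C)=\CC$ if and only if one of the following holds:
\begin{itemize}
\item[(a)] $\deg N>0$;
\item[(b)] $\deg N=0$ and $g\ge2$;
\item[(c)] $\deg N=0$, $g=1$, and $N$ does not satisfy the Brjuno condition.
\end{itemize}
\end{THM}

The existence part follows from a stronger statement. By a \emph{geometric structure} we mean a meromorphic section of the projectivization of a natural vector bundle of any finite order. It is \emph{trivial} if it is invariant under all local biholomorphisms (see Section \ref{S:structures}). Non-constant meromorphic functions, singular foliations, webs, non-zero meromorphic vector fields or $2$-forms, and meromorphic affine or projective connections are all non-trivial structures.

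\begin{THM}\label{T2}
In each of the cases {\rm(a)}, {\rm(b)}, {\rm(c)}, a generic germ $(S,C)$ with normal bundle $N$ carries only trivial geometric structures. Moreover, every germ with normal bundle $N$ agrees to any given finite order along $C$ with a germ having this property.
\end{THM}

Genericity is meant in the sense of Baire, in a space of gluing maps that represents all germs. In particular, the list of Theorem \ref{T1} is also the exact list for neighborhoods without foliations. The method extends to higher codimension.

\begin{THM}\label{T3}
Let $N$ be a holomorphic vector bundle of any positive rank on $C$, and assume $g\neq1$. The following are equivalent:
\begin{enumerate}
\item some germ of manifold $(X,C)$ with normal bundle $N$ has $\MM(X,C)=\CC$;
\item some such germ carries only trivial geometric structures;
\item $N$ has a non-zero subbundle of degree $>0$ if $g=0$, of degree $\ge0$ if $g\ge2$.
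\end{enumerate}
For $g=1$, properties {\rm(1)} and {\rm(2)} hold if $N$ has a subbundle of positive degree, or a line subbundle of degree zero failing the Brjuno condition. They fail if all non-zero subbundles have negative degree.
\end{THM}

The only case we leave open is that of elliptic curves in codimension at least two, when the maximal degree of a non-zero subbundle is zero and all line subbundles of degree zero satisfy the Brjuno condition.

As in \cite{FL}, we perturb a gluing map. However, the count of jets used there cannot work when $C\cdot C=0$. Indeed $H^1(C,L\otimes N^{-j})=0$ for all $j$ if $\deg L\ge2g$, so that non-constant \emph{formal} meromorphic functions always exist. We use instead an analytic obstruction: on a manifold containing a pseudoconcave domain, no non-trivial structure survives all small changes of the gluing (Section \ref{S:obstruction}). The domain need not contain $C$. It remains to create such domains arbitrarily close to $C$. We do this with positivity or with Ueda's theorem (Section \ref{S:concave}). For an elliptic curve with non-torsion normal bundle, Ueda's theorem is applied to other elliptic curves accumulating on $C$. We show in Section \ref{S:elliptic} that they are present for a dense set of gluings as soon as the Brjuno condition fails.

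Section \ref{S:elliptic} is modelled on two theorems about germs of one variable: Yoccoz's optimality of the Brjuno condition \cite{Yoccoz}, and P\'erez-Marco's theorem on periodic orbits of non-linearizable germs \cite{PM1}. Neither is used in the proofs. The passage from examples to generic divergence is an idea of Ilyashenko and P\'erez-Marco, see \cite{PM2}. Accumulating curves are discussed in \cite[Section 6.2]{FT}, and an elliptic curve of infinite Ueda type with a basis of pseudoconcave neighborhoods is constructed in \cite{PP}.

\section{Gluing along an annulus}

\subsection{Some definitions}\label{S:defs}
Let $N$ be a vector bundle of rank $d$ on $C$ and let $N'\subset N$ be a non-zero subbundle. Theorems \ref{T1} and \ref{T2} only need $d=1$ and $N'=N$. Fix a coordinate disc $\{|x|<5\}\subset C$, and linear fibre coordinates $y=(y',y'')$ over it with $N'=\{y''=0\}$. Fix a hermitian norm on $N$ equal to $|y|$ over $\{|x|\le4\}$. If $N'$ is a line bundle of degree zero, we arrange that this norm is flat on $N'$. Let $T_\rho\subset N$ be the open tube of radius $\rho$, let $\Delta$ be the fibre $\{x=0\}$, and put
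\[
T^\inn=T_1\cap\{|x|<2\},\quad T^\out=T_1\setminus\{|x|\le1\},\quad K=\{1\le|x|\le3,\ |y|\le1\}.
\]
Let $\EE$ be the affine Fr\'echet space of $C^\infty$ maps $\Phi:K\to\CC^{1+d}$, holomorphic in the interior, of the form
\[
\Phi(x,y)=\bigl(x+O(|y|),\ y+O(|y|^2)\bigr).
\]
Choose a smooth function $\chi(x)$ equal to $1$ for $|x|\le2$ and to $0$ for $|x|\ge5/2$. Extend $\Psi_\Phi=\id+\chi\cdot(\Phi-\id)$ by the identity to a map $T^\out\to N$. It is an embedding when $\Phi$ lies in a sufficiently small open $C^1$-ball $\BB\subset\EE$ centered at $\id$.

For $\Phi\in\BB$, let $X_\Phi$ be the tube $T_1$ with the complex structure that makes $\id:T^\inn\to N$ and $\Psi_\Phi:T^\out\to N$ holomorphic. The transition map between these two pieces is $\Phi$. The zero section is a copy of $C$ with normal bundle $N$, and the complex structure depends continuously on $\Phi$ in the $C^\infty$ topology.

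Every germ with normal bundle $N$ is isomorphic to some $(X_\Phi,C)$. Indeed, along a non-compact open subset of $C$ the germ is isomorphic to that of $N$, by the tubular neighborhood theorem for Stein submanifolds \cite{Siu}. This gives a transition map $\Phi$, and conjugation by a homothety of $N$ brings it into $\BB$.

Given an integer $\ell\ge1$ and an element $\Phi_*\in\BB$ preserving $N'$, we work in the family
\[
\FF=\{\Phi\in\BB\ ;\ \Phi(K\cap N')\subset N',\ \ \Phi-\Phi_*=O(|y|^\ell)\}.
\]
It equals $\BB$ when $N'=N$ and $\ell=1$. It is a Baire space, and \emph{generic} means outside a meagre subset. For $\Phi\in\FF$, the set $T_1\cap N'$ is a complex submanifold $S_\Phi\subset X_\Phi$. We denote its ideal sheaf by $\II$; thus $\II=0$ when $N'=N$.

\subsection{Geometric structures}\label{S:structures}
Let $G_k$ be the connected Lie group of $k$-jets of automorphisms of $(\CC^{1+d},0)$. A finite dimensional rational representation $V$ of $G_k$ defines a \emph{natural vector bundle} $E$ on every complex manifold of dimension $1+d$. Each chart trivializes $E$. Local biholomorphisms act on its sections by pull-back, and vector fields act by Lie derivative.

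A \emph{geometric structure} is a meromorphic section of the bundle of lines of $E$. It is given by local holomorphic sections $s_i\not\equiv0$ of $E$ with $s_i=\kappa_{ij}s_j$, where the $\kappa_{ij}$ are units. It is \emph{trivial} if it is given in all charts by one $G_k$-invariant line of $V$. For instance, a meromorphic function corresponds to $E=\OO^2$, and a foliation or web on a surface to $E=\mathrm{Sym}^p\Omega^1$.

Every rational representation embeds in a finite sum of copies of the coordinate ring $\CC[G_k]$, which is a countable increasing union of finite dimensional representations. Enlarging $V$ does not affect triviality. So countably many $V$ suffice, and for generic statements \emph{we may fix $V$}.

Cover $C$ by $U_0=\{|x|<2\}$ and finitely many small discs $U_i$, $i\ge1$, whose closures avoid $\{|x|\le1\}$. For $i\ge1$, choose bundle coordinates on $N$ near $\overline{U_i}$, adapted to $N'$, and compose them with $\Psi_\Phi$ to get charts of $X_\Phi$. Let $\rho$ be the inverse of an integer $\ge4$, and let $O_i$ be the part of $T_\rho$ over $U_i$. A \emph{$\rho$-datum} for $\Phi$ is a collection $(s,\kappa)$ of sections $s_i$ of $E$ on $O_i$ and functions $\kappa_{ij}$ on $O_i\cap O_j$, holomorphic on $X_\Phi$, such that
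\[
s_i=\kappa_{ij}s_j,\qquad |s_i|\le1/\rho,\qquad \rho\le|\kappa_{ij}|\le1/\rho .
\]
The norms are computed in the above charts, and $s\equiv0$ is allowed. Line bundles are trivial near each $\overline{U_i}$, so every structure on the germ $(X_\Phi,C)$ comes from a $\rho$-datum for some $\rho$.

For fixed $\rho$, all data lie in one space of continuous vector-valued functions. We give it the topology of locally uniform convergence, which is separable and metrizable. A $\rho$-datum for $\Phi$ is \emph{persistent} if each of its neighborhoods contains a $\rho$-datum for every element of $\FF$ close enough to $\Phi$.

\begin{lemma}\label{L:persistent}
For generic $\Phi\in\FF$, every datum is persistent.
\end{lemma}

\begin{proof}
Fix $\rho$, and let $B$ run over the closures of a countable basis of open sets. By Montel's theorem, the set of $\Phi\in\FF$ having a $\rho$-datum in $B$ is closed. Its boundary is therefore nowhere dense. Any $\Phi$ outside these countably many boundaries has the required property.
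\end{proof}

\section{Obstructions for geometric structures}\label{S:obstruction}

A \emph{concave domain} in $S_\Phi$ is a relatively compact connected open set with smooth boundary, whose Levi form has a negative eigenvalue at each boundary point. Let $\FF_\rho$ be the set of $\Phi\in\FF$ such that $S_\Phi$ contains a concave domain $\WW\Subset T_\rho$ that meets $\Delta$. This set is open. In this section we prove the following criterion.

\begin{prop}\label{P:criterion}
If $\FF_\rho$ is dense in $\FF$ for every $\rho$, then for generic $\Phi\in\FF$ all geometric structures on the germ $(X_\Phi,C)$ are trivial.
\end{prop}

We use two classical properties of a concave domain $\WW$, see \cite{Andreotti}. First, the holomorphic sections of a vector bundle on $\WW$ form a finite dimensional space. Second, the maximum principle on small analytic discs gives:
\begin{itemize}
\item[(H)] for each $p\in\partial\WW$ and each neighborhood $O$ of $p$ in $S_\Phi$, there are a neighborhood $O'\subset O$ of $p$ and a compact set $L\subset O\cap\WW$ such that $\sup_{O'}|h|\le\sup_L|h|$ for all $h\in\OO(O)$.
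\end{itemize}

Fix $\Phi\in\FF_\rho$, a corresponding domain $\WW$, and a $\rho$-datum $(s^\circ,\kappa^\circ)$ for $\Phi$ that defines a non-trivial structure. We will show that it is not persistent. On $O_0$, consider the linear differential operator of order at most $k$ on vector fields
\[
P(v)=s_0^\circ\wedge\Lie_v s_0^\circ .
\]
Let $\VV_n$ be the space of vector fields $x^{-n}v_0$, where $v_0$ is tangent to $N'$ and its coefficients are polynomials in $y$ vanishing to order $\ell+1$ at $0$.

\begin{lemma}\label{L:polar}
There are $n,\nu\ge0$ such that the polar parts along $\Delta$ of the sections $P(v)$, $v\in\VV_n$, span an infinite dimensional space modulo $\II^{\nu+1}$.
\end{lemma}

\begin{proof}
Suppose $P=0$. Taking $v$ constant, we see that the line $[s_0^\circ]$ is constant. Taking $v$ vanishing at a point, we see that this line is invariant under the Lie algebra of $G_k$. The structure would then be trivial on $O_0$, hence everywhere. So $P\ne0$.

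Let $\tau$ be one of the coordinates $y''$, or $\tau=1$ if $N'=N$. For some coordinate vector field $\partial$, some component of $h\mapsto P(\tau h\partial)$ is a non-zero scalar differential operator $Q$. Write
\[
Q=\sum_{j\ge j_0}x^jQ_j(x\partial_x),\qquad Q_{j_0}\ne0,
\]
where the $Q_j$ are polynomials whose coefficients are differential operators in $y$. Choose $n>\max(j_0,0)$ with $R=Q_{j_0}(-n)\neq0$. Then $Rp$ is the coefficient of the negative power $x^{j_0-n}$ in $Q(x^{-n}p(y))$.

For some multi-indices $\beta,\gamma$, the map sending $p(y')$ to the coefficient of $(y'')^\gamma$ in $R((y'')^\beta p)$ is a non-zero differential operator $R'$ in $y'$. By interpolation, the values of $R'p$ at any finite set of general points can be prescribed, with $p$ a polynomial vanishing to order $\ell+1$ at $0$. So $R'$ has infinite rank on such polynomials, and we can take $\nu=|\gamma|$.
\end{proof}

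Let $\HH$ be the space of collections $(\omega_i)$ of sections of $\Lambda^2E$ modulo $\II^{\nu+1}$ on the sets $\WW\cap O_i$ such that $\omega_i=(\kappa^\circ_{ij})^2\omega_j$. Here $\omega_0$ may have a pole of order at most $n+k$ along $\Delta$, and the other $\omega_i$ are holomorphic. Filtering by the powers of $\II$, we see that $\dim\HH<\infty$. In each chart, we regard a section modulo $\II^{\nu+1}$ as the vector-valued function on $S_\Phi$ formed by its Taylor coefficients in $y''$ of order at most $\nu$.

We make two choices, in this order. Since $\WW$ is connected, there is a finite set $\Sigma\subset(\WW\cap O_0)\setminus\Delta$ such that no non-zero element of $\HH$ vanishes on $\Sigma$. Next let $M$ be any positive integer. Since $\WW$ meets $\Delta$, Lemma \ref{L:polar} gives $v_1,\dots,v_M\in\VV_n$ such that the polar parts of the $P(v_a)$ on $\WW$ are linearly independent modulo the polar parts of elements of $\HH$. For small $t\in\CC^M$ put
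\[
v_t=\sum_a t_av_a,\qquad \Phi_t=\Phi+d\Phi(v_t)\in\FF .
\]

\begin{lemma}\label{L:Lipschitz}
There is a constant $A$ with the following property. If $t,t'$ are small enough, and $(s,\kappa)$, $(s',\kappa')$ are $\rho$-data for $\Phi_t$, $\Phi_{t'}$ close enough to $(s^\circ,\kappa^\circ)$, then
\[
|t-t'|\le A\max_{p\in\Sigma}|(s_0\wedge s_0')(p)|,
\]
the wedge product being taken modulo $\II^{\nu+1}$.
\end{lemma}

This lemma implies the proposition.

\begin{proof}[Proof of Proposition \ref{P:criterion}]
We have $s_0\wedge s_0'=s_0\wedge(s_0'-s_0)$. So Lemma \ref{L:Lipschitz} says that, for data near $(s^\circ,\kappa^\circ)$, the parameter $t$ is a Lipschitz function of the $\nu$-jets of $s_0$ at the points of $\Sigma$. These jets lie in a vector space whose dimension does not depend on $M$. If $M$ exceeds this dimension, the small parameters $t$ that admit such a datum form a set of measure zero. Hence $(s^\circ,\kappa^\circ)$ is not persistent. A generic $\Phi$ lies in all the dense open sets $\FF_\rho$ and satisfies Lemma \ref{L:persistent}, so it has no non-trivial structure.
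\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Lipschitz}]
For $i,j\ge1$, carry $s_i$ and $\kappa_{ij}$ to $X_\Phi$ by the map $\Psi_\Phi^{-1}\circ\Psi_{\Phi_t}$, and do the same for the second datum. They become holomorphic on $X_\Phi$, and are defined on any given compact subset of their original domains when $t,t'$ are small. The map $h_t=\Phi^{-1}\circ\Phi_t=\id+v_t+O(|t|^2)$ is holomorphic in $t$ and preserves $\II$, and the gluing relation reads $h_t^*s_i=\kappa_{i0}s_0$. Therefore the sections $\delta_i=s_i\wedge s_i'$ satisfy, for $i,j\ge1$,
\begin{equation}\label{E:delta}
\delta_i=\kappa_{ij}\kappa'_{ij}\delta_j,\qquad
h_t^*\delta_i=\kappa_{i0}\kappa'_{i0}\delta_0+\kappa_{i0}\,s_0\wedge(h_t^*-h_{t'}^*)s_i' .
\end{equation}
From now on they are taken modulo $\II^{\nu+1}$. Choose closed discs $U_i'\subset U_i$ whose interiors cover $C$. Let $\|\delta\|$ be the maximum over $i$ of the sup norm of $\delta_i$ on the part of $\overline\WW$ over $U_i'$.

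If the lemma fails, there is a sequence of pairs of data converging to $(s^\circ,\kappa^\circ)$, with $t,t'\to0$, $t\neq t'$ and $\max_\Sigma|\delta_0|=o(|t-t'|)$. Put $\mu=|t-t'|+\|\delta\|$. The last term of \eqref{E:delta} is locally $O(|t-t'|)$. So \eqref{E:delta} and Cauchy's estimates show that the sequence $\delta_i/\mu$ is locally bounded on $\WW\cap O_i$. By (H), it is locally bounded on a neighborhood of $\overline\WW\cap O_i$ in $S_\Phi$. After extraction, $\delta_i/\mu\to\omega_i$ uniformly on compact subsets of $\overline\WW\cap O_i$, and $(t-t')/\mu\to\tau$. In particular
\[
|\tau|+\|\omega\|=1 .
\]
Dividing \eqref{E:delta} by $\mu$ and passing to the limit, we get on $\WW$
\[
\omega_i=(\kappa^\circ_{ij})^2\omega_j,\qquad \omega_i=(\kappa^\circ_{i0})^2\bigl(\omega_0+P(v_\tau)\bigr)\qquad(i,j\ge1).
\]
Thus $(\omega_0+P(v_\tau),\omega_1,\omega_2,\dots)$ is an element of $\HH$ with the same polar part as $P(v_\tau)$. The choice of the $v_a$ forces $\tau=0$. Then $\omega\in\HH$ vanishes on $\Sigma$, so $\omega=0$. This is a contradiction.
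\end{proof}

\section{Construction of concave domains}\label{S:concave}

By the Narasimhan--Seshadri theorem \cite{NS,Donaldson}, a stable bundle has a hermitian metric whose curvature is a scalar form with the sign of the degree. In degree zero this metric is flat, with irreducible monodromy.

\begin{lemma}\label{L:positive}
If $N'$ is stable of positive degree, for instance a line bundle of positive degree, then $\FF_\rho=\FF$ for all $\rho$.
\end{lemma}

\begin{proof}
The unit tube of a positively curved metric is a concave domain in the total space of $N'$. When we rescale by homotheties, the complex structure of $S_\Phi$ converges in the $C^\infty$ topology to that of $N'$. So all thin tubes are concave in $S_\Phi$.
\end{proof}

We recall Ueda's theorem. Let $C'$ be a smooth compact curve in a surface, with normal bundle $L$ of degree zero. Suppose that $C'$ has local equations $y_i$ with $t_{ij}y_j-y_i=O(y_i^{n+1})$ for constants $t_{ij}$ of modulus one; this is always possible for $n=1$. The leading coefficients define the Ueda class $u_n\in H^1(C',L^{-n})$. Its vanishing does not depend on the choices, and allows one to pass from $n$ to $n+1$. If some $u_n$ is non-zero, then $C'$ has a basis of strongly pseudoconcave neighborhoods \cite[Theorem 1 and its Corollary]{Ueda}.

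When $g=1$ and $N$ is a line bundle of degree zero, we call \emph{satellite} a smooth compact connected holomorphic curve in $X_\Phi\setminus C$ on which the bundle projection is an unramified covering of $C$. A satellite is elliptic, has self-intersection zero, and meets $\Delta$.

\begin{lemma}\label{L:Ueda}
Let $N=N'$ be a line bundle of degree zero, $\rho\le1/4$ and $\Phi\in\FF$. Assume one of the following:
\begin{enumerate}
\item $H^1(C,N^{-n})\ne0$ for infinitely many $n>0$;
\item $g=1$, $\Phi$ is holomorphic near $K$, and $T_\rho$ contains a satellite.
\end{enumerate}
Then $\Phi$ lies in the closure of $\FF_\rho$.
\end{lemma}

\begin{proof}
In case (1) put $C'=C$ and $F=y$. In case (2) let $C'$ be the satellite. The curves $C'\cap T^\inn$ and $\Phi^{-1}(\Psi_\Phi(C'\cap T^\out))$ agree over $1<|x|<2$. Together they form a curve in $\{|y|<1/2\}$ which is proper over a disc of radius larger than $3$. Let $F(x,y)$ be its reduced Weierstrass polynomial. In both cases, let $L$ be the normal bundle of $C'$ and consider
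\[
\Phi_t=\Phi+t\,d\Phi\bigl(x^ay^bF^{n+1}\partial_y\bigr),\qquad a\in\mathbb Z .
\]
We take $b=0$ and $n\ge\ell$ in case (1), and $b>\ell$ and $n\ge0$ in case (2). Then $\Phi_t\in\FF$ for small $t$. Since $\Phi_t\equiv\Phi$ modulo $F^{n+1}$, the surface $X_{\Phi_t}$ contains a nearby copy of $C'$ with the same $n$-th infinitesimal neighborhood. Moreover
\[
F\circ\Phi^{-1}\circ\Phi_t=F\cdot\bigl(1+t\,x^ay^bF_yF^n+O(F^{n+1})\bigr).
\]
Let $\beta\in H^1(C',L^{-n})$ be the class of the cocycle $x^ay^bF_y(dF)^n$ on $C'\cap\{1<|x|<2\}$. If $n=0$, then $\pm\beta$ is the derivative at $t=0$ of the normal bundle, as a point of $\Pic^0(C')$. If $n\ge1$ and $u_1,\dots,u_n$ vanish for $\Phi$, then $u_n=\pm t\beta$ for $\Phi_t$.

We claim that if $H^1(C',L^{-n})\neq0$, then $\beta\ne0$ for some $a,b$. By Serre duality there is a non-zero $\eta\in H^0(C',\Omega^1\otimes L^n)$. Its pairing with $\beta$ is the integral of $x^ay^bF_y(dF)^n\eta$ over the part of $C'$ above a circle $|x|=\mathrm{const}$. Suppose that all these integrals vanish. Then the trace of $y^bF_y(dF)^n\eta$ on the $x$-annulus is zero for all allowed $b$. In case (1) this is absurd. In case (2), the values of $y$ on the sheets over a general $x$ are distinct and non-zero. A Vandermonde determinant then gives $F_y\eta=0$, which is absurd as well.

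In case (2), we first use $n=0$. The normal bundle is then a non-constant holomorphic function of $t$ with values in the elliptic curve $\Pic^0(C')$, so it is torsion for arbitrarily small $t$. After this perturbation we have, in both cases, an allowed $n\ge1$ with $H^1(C',L^{-n})\ne0$. Either one of $u_1,\dots,u_n$ is non-zero, or an arbitrarily small perturbation makes $u_n$ non-zero. Ueda's theorem then gives a concave domain in $T_\rho$ containing $C'$, and this domain meets $\Delta$.
\end{proof}

The next lemma is only needed for Theorem \ref{T3}. It adapts Ueda's computation to higher rank.

\begin{lemma}\label{L:flat}
If $g\ge2$ and $N'$ is stable of degree zero, one can choose $\Phi_*$ and $\ell$ so that $\FF_\rho=\FF$ for all $\rho$.
\end{lemma}

\begin{proof}
We use a local coordinate $z$ on $C$ and flat unitary fibre coordinates $w$ on $N'$. By Riemann--Roch, there is a non-zero harmonic $(0,1)$-form $f\,d\bar z$ with values in the dual of $N'$. Thus $f(z,w)$ is linear in $w$ and antiholomorphic in $z$. Give the total space the complex structure whose $(0,1)$-vectors are spanned by the $\partial_{\bar w_i}$ and $\partial_{\bar z}+f\sum w_i\partial_{w_i}$. If $F$ is a local antiholomorphic primitive of $f\,d\bar z$, linear in $w$, then $z$ and $w/(1+F(z,w))$ are holomorphic coordinates. The zero section has normal bundle $N'$.

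The only parallel hermitian forms on $N'$ are the multiples of $|w|^2$. By Hodge theory, there is a smooth field $B(z,w)$ of hermitian forms such that
\[
\partial_z\partial_{\bar z}B=2|f|^2-\lambda(z)|w|^2,
\]
where $\lambda>0$ is the density of an area form of suitable mass. Put $\varrho=\log|w|^2+B$. Consider a point $(0,w_0)$, take $F(0,\cdot)=0$, and set $A(z)=F(z,w_0)$. For any small constant $c$, the disc
\[
w=\frac{w_0}{1-A+\bar A+cz}
\]
is holomorphic, since $w/(1+F)=w_0/(1+\bar A+cz)$ on it. We can choose $c=O(|w_0|^2)$ so that $z=0$ is a critical point of $\varrho$ on this disc. Along the disc we then have, in the $C^2$ norm,
\[
\varrho=\log|w_0|^2-2\operatorname{Re}(cz)+(\bar A-A)^2+B(z,w_0)+O(|w_0|^3).
\]
Hence $\partial_z\partial_{\bar z}\varrho=-\lambda|w_0|^2+O(|w_0|^3)$ at $z=0$. So the Levi form of the smooth function $e^\varrho$ is at most $-c'|w|^4$, with $c'>0$, on some unit complex tangent vector at each point of a small level set. This inequality survives, with a smaller $c'$, any smooth change of complex structure that is $O(|w|^5)$.

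Represent this germ by a gluing map $\Phi'_*$ for $N'$, and take $\Phi_*=(\Phi_*'(x,y'),y'')$ and $\ell=6$.
\end{proof}

\section{Elliptic curves with non-torsion normal bundle}\label{S:elliptic}

In this section $g=1$ and $N$ is a non-torsion line bundle of degree zero.

\begin{prop}\label{P:elliptic}
\begin{enumerate}
\item If $N$ satisfies the Brjuno condition, every germ $(X_\Phi,C)$ has a holomorphic retraction onto $C$.
\item Otherwise there is a dense set of $\Phi\in\BB$, holomorphic near $K$, for which every $T_\rho$ contains a satellite.
\end{enumerate}
\end{prop}

\subsection{Some notations}
Let $z$ be a flat coordinate on $C$, with $z=0$ at the point $x=0$. The characters of $C$ are the functions $e_m(z)=\exp(m\bar z-\bar mz)$, where $m$ runs over a lattice $\Lambda\subset\CC$. There are a global smooth unitary fibre coordinate $w$ on $N$ and a number $\alpha\in\CC$ such that $y=w\exp(\bar\alpha z-\alpha\bar z)$ is locally a flat holomorphic fibre coordinate. This identifies $\Pic^0(C)$ with $\CC/\Lambda$, and
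\[
\Omega(k)=\min_{1\le j\le k}\dist(\alpha,\tfrac1j\Lambda).
\]
Put $\theta=w\partial_w$, $\bar D=\partial_{\bar z}+\alpha\theta$ and $D=\partial_z-\bar\alpha\theta$. The operators $\bar D$ and $D$ annihilate $y$. They multiply $e_mw^j$ by $m+j\alpha$ and by $-\overline{(m+j\alpha)}$ respectively.

The map $\Psi_\Phi$ is holomorphic on each fibre. Hence, near $C$, the $(0,1)$-vectors of $X_\Phi$ are spanned by $\partial_{\bar w}$ and
\[
Z=\bar D+aD+b\,\theta,
\]
where $a,b$ are smooth, holomorphic in $w$, and vanish for $w=0$. Since $N$ is not torsion, the equation
\[
Z\varphi=-b
\]
has a unique formal solution $\varphi=\sum_{j\ge1}\varphi_j(z)w^j$. The equation says that $ye^\varphi$ is formally holomorphic. We call $\varphi$ the \emph{Ueda series} of $Z$.

For $f=\sum f_j(z)w^j$ put $\|f\|_r=\sum\|f_j\|r^j$, where $\|f_j\|$ is the sum of the moduli of the Fourier coefficients. Then $\|Df\|_r=\|\bar Df\|_r$. In Section \ref{S:divergence}, where $a=0$, we take instead for $\|f_j\|$ the sup norm. Both choices give algebra norms, and
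\[
\|\theta f\|_{re^{-s}}\le\|f\|_r/s,\qquad \|f(z,we^\psi)\|_{re^{-s}}\le\|f\|_r\quad\text{if }\|\psi\|_{re^{-s}}\le s .
\]
For both, $\partial_{\bar z}+\mu$ has an inverse of norm at most $c/\dist(\mu,\Lambda)$. For $\mu\in\Lambda$ it has an inverse of norm at most $c$ on functions without $e_{-\mu}$ component. Here $c$ depends only on $C$. For the first norm this is clear. For the second, conjugate by a character so that $|\mu|=\dist(\mu,\Lambda)$. On functions of mean zero, the inverse is the convolution with a kernel whose Fourier coefficients are $1/(m+\mu)$. They differ from those of the integrable Cauchy kernel by a sequence bounded in $\ell^2$, which gives the claim.

A change of variable $w=We^{\psi(z,W)}$, with $\psi=O(W)$, preserves the form of $Z$. Write $\tilde f=f(z,We^\psi)$. The new coefficients are $\tilde a$ and
\begin{equation}\label{E:change}
b_1=\frac{\tilde b-\bar D\psi-\tilde aD\psi}{1+\theta\psi}.
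\end{equation}
In terms of the inverse change $W=we^\phi$, we have $b_1=b+Z\phi$. The change is univalent on the fibres if $|\theta\psi|<1$. When the first norm is used, all our changes have $\|\bar D\psi\|<\infty$ on smaller radii, so they are $C^1$. When the second is used, identities are read coefficient by coefficient, in the algebra of continuous functions whose distributional $\partial_{\bar z}$-derivative is continuous.

We say that $Z$ is \emph{$k$-reduced on radius $r$} if $\|a\|_r\le1/4$, $\|b\|_r\le1$ and $b=O(w^{k+1})$. In that case $\|b\|_{re^{-s}}\le e^{-ks}$ for $s\ge0$.

\begin{lemma}\label{L:linear}
Let $s>0$ be smaller than a constant depending only on $C$. If $\|a\|_r\le1/4$ and $\|b\|_r\le s^3\Omega(l)$, then a change of variable with $\|\theta\psi\|_{re^{-s}}\le s$ makes $Z$ $l$-reduced on radius $re^{-s}$.
\end{lemma}

\begin{proof}
Let $\phi$ be the Ueda series truncated at order $l$. We have $\|\theta\phi\|_r\le c\|\bar D\phi\|_r/\Omega(l)$, and $\bar D\phi$ is a truncation of $-(b+aD\phi+b\theta\phi)$. Hence $\|\bar D\phi\|_r\le2\|b\|_r$ and $\|\theta\phi\|_r\le2cs^3$. The series $b+Z\phi$ consists of the terms of order $>l$ in $b+aD\phi+b\theta\phi$, so its norm is at most $2\|b\|_r\le1$. The inverse of $W=we^\phi$ solves $\psi=-\phi(z,We^\psi)$. By contraction, $\|\psi\|_{re^{-s/2}}\le2cs^3$. Thus $\|\theta\psi\|_{re^{-s}}\le4cs^2\le s$.
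\end{proof}

When we compose changes of variable, each mapping its tube into the previous one, the norms of the $\psi$ add up. Suppose that a change with $\|\psi\|_r\le1/10$ makes $Z$ $k$-reduced on radius $r$. Its inverse satisfies $\|\phi\|_{r/4}\le1$, and $\phi$ agrees up to order $k$ with the Ueda series of the original $Z$. Therefore
\begin{equation}\label{E:coeff}
\|\varphi_j\|\le(4/r)^j\qquad\text{for } j\le k .
\end{equation}

\begin{proof}[Proof of Proposition \ref{P:elliptic}\,(1)]
This is Arnold's theorem, with Brjuno's estimate of the loss of radius. Take $k_0$ large. Lemma \ref{L:linear}, with $s=1/k_0$, makes $Z$ $k_0$-reduced on some small radius. If $Z$ is $k$-reduced, multiply the radius by $(k^{-3}\Omega(2k))^{1/k}$ and apply the lemma with $l=2k$ and $s=1/k$. Along $k=2^nk_0$, the Brjuno condition shows that the radii have a positive limit. So $\varphi$ converges by \eqref{E:coeff}, and its equation shows that $\bar D\varphi$ converges too.

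In the coordinate $we^\varphi$ we have $b=0$. The equation $Z(z+\zeta)=0$ becomes $\bar D\zeta+aD\zeta=-a$. Its formal solution $\zeta=O(w)$ satisfies $\|\bar D\zeta\|_r\le1/3$ whenever $\|a\|_r\le1/4$. As $\log\Omega(j)=o(j)$, the series $\zeta$ converges. The map $z+\zeta$ is the retraction.
\end{proof}

\subsection{Growth of the Ueda series}
Put $\Theta_k=1+\max_{j\le k}|\varphi_j(0)|$. We distinguish two arithmetic cases.
\begin{itemize}
\item $N$ is \emph{tame} if $\Omega(k)\ge e^{-k^2}$ for all large $k$. Then let $I$ be the set of all positive integers, and $M_k=1$.
\item Otherwise, let $I$ be the infinite set of all $k\ge2$ with $\Omega(k)<\min(e^{-k^2},\Omega(k-1))$, and $M_k=\Omega(k)^{-1/2}$.
\end{itemize}
For a constant $A$, consider the condition
\begin{equation}\tag{$G_A$}
\Theta_k\le A^kM_k\qquad\text{for all }k\in I .
\end{equation}

\begin{lemma}\label{L:satellites}
Let $\Phi\in\BB$. If some $T_\rho$ contains no satellite, then $(G_A)$ holds for some $A$.
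\end{lemma}

\begin{lemma}\label{L:divergence}
Assume that $N$ fails the Brjuno condition. For each $A$ there is a polynomial $b=O(w)$ in $w$, with continuous coefficients and $|b|\le1$ for $|w|\le1/2$, such that $\bar D+b\theta$ violates $(G_A)$.
\end{lemma}

We postpone the proofs of these two lemmas and explain how they are used.

\begin{proof}[Proof of Proposition \ref{P:elliptic}\,(2)]
The Ueda series of $X_\Phi$ amounts to a pair of formal holomorphic functions on the two pieces of $N$, vanishing on $C$, such that
\[
ye^{\varphi^\inn}=\bigl(ye^{\varphi^\out}\bigr)\circ\Phi .
\]
At order $j$ this is an additive Cousin problem in $N^{-j}$. It has a unique solution, depending linearly and continuously on the data, because $N^{-j}$ has no cohomology. By induction, $\varphi_j(0)$ is a continuous polynomial of degree at most $j$ in $\Phi$, defined on all of $\EE$.

Let $\EE_0\subset\EE$ be the affine Banach space of those maps that are bounded and holomorphic on $\{1/2<|x|<4,\ |y|<2\}$. It is dense in $\EE$. We first convert the examples of Lemma \ref{L:divergence} into a bounded subset of $\EE_0$. On each of the sets $\{|x|<9/2\}$ and $C\setminus\{|x|\le1/4\}$, the bundle $N$ is holomorphically trivial up to the boundary, and $\partial_{\bar z}$ has a right inverse that is bounded in sup norm. So $\bar D\psi=b(z,We^\psi)$ can be solved on each by contraction, with $\psi=O(W)$ and $|\psi|\le1$, on a radius independent of $b$. By \eqref{E:change}, both changes of variable reduce $\bar D+b\theta$ to $\bar D$. Their transition map is therefore holomorphic, of the form $(x,y+O(y^2))$. After a fixed homothety these maps form a bounded set in $\EE_0$. The passage from $\varphi$ to $\varphi^\inn=\psi+\tilde\varphi$, and the homothety, change $\Theta_k$ by at most a factor $A_0^k$, with $A_0$ independent of $b$. Hence no condition $(G_A)$ holds on the whole of this bounded set.

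A polynomial of degree at most $k$ grows by at most a factor $R^k$ when a ball is enlarged by a factor $R$. So if $(G_A)$ held on some ball of $\EE_0$, then some $(G_{A'})$ would hold on our bounded set. Thus each $(G_A)$ defines a closed nowhere dense subset of $\EE_0$. By Baire's theorem, a dense set of $\Phi\in\EE_0$ violates all of them. Lemma \ref{L:satellites} concludes the proof.
\end{proof}

Both lemmas use the same sequence of scales $k_0<k_1<\cdots$. At the scale $k=k_n$ we write
\[
k'=k_{n+1},\qquad\lambda=\log k,\qquad\sigma=\lambda^4/k .
\]
We arrange that $k_0$ is large and that $\Omega(k)\ge e^{-\lambda^3}$ at every scale. If $\Omega(2k)\ge e^{-\lambda^3}$, put $k'=2k$. Otherwise we call the scale \emph{resonant}. Then $\alpha=\alpha'+\eps$, where $|\eps|=\Omega(2k)<e^{-\lambda^3}$ and $\alpha'$ has exact order $q$ modulo $\Lambda$, with $k<q\le2k$. In this case put
\[
k'=\left\lfloor\frac1{q^2|\eps|}\right\rfloor>2k .
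\]
Let $c_0$ be the length of a shortest non-zero vector of $\Lambda$. Every other torsion point of order at most $k'$ is at distance at least $c_0/(qk')\ge c_0q|\eps|\ge2|\eps|$ from $\alpha'$. Hence
\begin{equation}\label{E:next}
\Omega(k')=|\eps|\ge(k')^{-2},
\end{equation}
and the construction continues. The same argument, applied to the nearest torsion point at any large $k$ with $\Omega(k)<e^{-(\log k)^3}$, shows that there are arbitrarily large admissible values of $k_0$.

The terms $k_n<j\le k_{n+1}$ of the Brjuno series contribute at most $k_n^{-1}\log(1/\Omega(k_{n+1}))$. These bounds are summable over the non-resonant scales. So, if the Brjuno condition fails,
\begin{equation}\label{E:sum}
\sum_{n\ \text{resonant}}\frac1{k_n}\log\frac1{|\eps_n|}=\infty .
\end{equation}

At a resonant scale, let $\bar D'$ and $D'$ be the operators defined with $\alpha'$ in place of $\alpha$. Their kernel consists of the series in $e_{-q\alpha'}w^q$, which we call \emph{resonant}. Let $\Pi$ be the Fourier projection on resonant series. It has norm $1$, and $\bar D'$ has an inverse of norm $O(k)$ on $\ker\Pi$. Formula \eqref{E:change} remains valid with $\alpha'$ in place of $\alpha$.

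\subsection{Neighborhoods without satellites}

\begin{proof}[Proof of Lemma \ref{L:satellites}]
Use Lemma \ref{L:linear}, with $s=1/k_0$, to make $Z$ $k_0$-reduced on a radius $r_0<\rho/2$. We will make it $k_n$-reduced on a radius $r_n$, by a change of norm at most $2/k$ at the scale $k$. Suppose that $Z$ is $k$-reduced on radius $r=r_n$. Then $\|b\|_{re^{-\sigma}}\le e^{-\lambda^4}$. If the scale is not resonant, we apply Lemma \ref{L:linear} on this radius with $l=2k$ and $s=1/k$.

Suppose that it is resonant. Then
\[
Z=\bar D'+aD'+(\eps p+b)\theta,\qquad p=1-(\bar\eps/\eps)a .
\]
We look for a change of variable with $\Pi\psi=0$, and a resonant series $\gamma=O(W)$, such that
\begin{equation}\label{E:LS}
\bar D'\psi+\tilde aD'\psi+\tilde p\,\gamma=\tilde b .
\end{equation}
Take $\xi=\bar D'\psi+\gamma$ as the unknown. It determines $\gamma$ and $\psi$, with $\|\psi\|=O(k)\|\xi\|$. The equation reads
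\[
\xi=\tilde b-\tilde a\cdot\bigl(D'\psi-(\bar\eps/\eps)\gamma\bigr),
\]
and the expression in parentheses is a linear isometric function of $\xi$. The right-hand side maps the ball $\|\xi\|_{re^{-2\sigma}}\le2e^{-\lambda^4}$ into itself. By Cauchy's estimates for $\theta a$ and $\theta b$, its Lipschitz constant there is $1/4+O(k^2e^{-\lambda^4})$. So \eqref{E:LS} has a solution, and $\|\theta\psi\|_{re^{-3\sigma}}\le k^{-4}$. In the new coordinate, \eqref{E:change} gives
\[
Z=\bar D'+\tilde aD'+\frac{\tilde p\,(\eps+\gamma)}{1+\theta\psi}\,\theta=\bar D+\tilde aD+b_1\theta,\qquad
b_1=\frac{\tilde p\,(\gamma-\eps\,\theta\psi)}{1+\theta\psi}.
\]

Regard $\gamma$ as a function of $u=e_{-q\alpha'}W^q$. Suppose that $\eps+\gamma(u_0)=0$ for some $u_0$ with $|u_0|<(re^{-3\sigma})^q$. Then $u_0\neq0$, and $Zu=\partial_{\overline W}u=0$ along the real surface $\{u=u_0\}$. This compact $C^1$ surface has complex tangent planes, so it is a holomorphic curve. It is an unramified covering of $C$, so it gives a satellite in $T_\rho$, contrary to the assumption.

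Therefore $G=\log(1+\gamma/\eps)$ is holomorphic on this $u$-disc, with $G(0)=0$ and $\operatorname{Re}G\le2\log(1/|\eps|)$. By Carath\'eodory's inequality, each term of its Taylor series is bounded on the disc by $4\log(1/|\eps|)$. On the radius
\[
re^{-3\sigma}\bigl(k^4\log(1/|\eps|)\bigr)^{-1/q}
\]
we get successively $\|G\|\le5k^{-4}$, $\|\gamma\|\le6k^{-4}|\eps|$ and $\|b_1\|\le k^{-3}|\eps|$. By \eqref{E:next}, Lemma \ref{L:linear} applies with $l=k'$ and $s=1/k$. This completes the induction, with
\[
\log\frac{r_n}{r_{n+1}}\le\frac{4\lambda^4}{k}+\frac1q\log\log\frac1{|\eps|},
\]
where the last term occurs only at resonant scales.

If $N$ is tame, then $\log(1/|\eps|)\le4k^2$. So $r_n$ has a positive limit, and \eqref{E:coeff} gives $(G_A)$.

Otherwise let $j\in I$ be large, with $k_n<j\le k_{n+1}$. Since $\Omega(k_{n+1})<e^{-j^2}$, the scale $k_n$ is resonant. We claim that $j=q$. Indeed, $\Omega$ is constant on $[q,k_{n+1}]$, so $j\le q$. If $j<q$, two distinct torsion points of order at most $2k_n$ would lie within $e^{-k_n^2}$ of $\alpha$, which is impossible. At the earlier resonant scales we have $\log(1/|\eps_i|)\le2\log j$, by \eqref{E:next}. Summing the losses and using \eqref{E:coeff}, we get for some constant $A_1$
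\[
\Theta_j\le(A_1\log j)^j\log\frac1{\Omega(j)} .
\]
Since $\Omega(j)<e^{-j^2}$, this is at most $\Omega(j)^{-1/2}$ for large $j\in I$.
\end{proof}

\subsection{Examples with fast growth}\label{S:divergence}
We now use the second norm. The idea is to excite each resonance in turn, so that each one shrinks the tube on which $Z$ is almost linear. To excite the next resonance from a fixed domain, we need the image of this tube to keep reaching out to $|w|\ge3/4$ in every fibre.

\begin{proof}[Proof of Lemma \ref{L:divergence}]
Suppose first that $N$ is not tame. For $q\in I$, choose $m\in\Lambda$ with $|m+q\alpha|=q\,\Omega(q)$, and take $b=e_mw^q$. Then $\Theta_q\ge1/(q\,\Omega(q))$, which exceeds $A^qM_q$ for large $q$.

Now let $N$ be tame. We construct polynomials $b_n$, radii $r_n$, and changes of variable $w=H_n(z,W)=W+O(W^2)$, univalent for $|W|<r_n$, with the following properties. We write $H=H_n$, $r=r_n$ and $\eta_n=\sum_{i<n}(\log k_i)^{-3/2}$, and we take $k_0$ so large that all $\eta_n\le1/4$.
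\begin{itemize}
\item[(i)] In the coordinate $W$, the operator $\bar D+b_n\theta$ becomes $\bar D+f\theta$, which is $k$-reduced on radius $r$.
\item[(ii)] $|H|\le1$ and $|\theta H|\le k/\lambda^6$ for $|W|\le r$.
\item[(iii)] $\max_{|W|=r}|H(z,W)|\ge1-\eta_n$ for every $z$, and $|b_n|\le\eta_n$ for $|w|\le1/2$.
\end{itemize}
Start with $b_0=0$, $H_0=W$ and $r_0=1$. All implied constants below are independent of $n$ and $k_0$. By (ii), moving $\log W$ by $O(\sigma)$ changes $H$ by $O(\lambda^{-2})$.

At a non-resonant scale, keep $b_n$ and apply Lemma \ref{L:linear} on radius $re^{-\sigma}$, with $l=2k$ and $s=1/k$. The bound on $\theta H$ is multiplied by at most $1+1/k$, and the maximum in (iii) drops by $O(\lambda^{-2})$. So (i)--(iii) persist.

At a resonant scale we have $k'\le1/|\eps|\le e^{4k^2}$. Put
\[
\delta=e^{-\lambda^2},\qquad r_*=re^{-2\sigma},\qquad u=e_{-q\alpha'}\cdot(W/r_*)^q .
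\]

\smallskip\noindent\textbf{Step 1: creating a resonant term.}
Adding a function $p$ to $b_n$ adds $(p\circ H)/J$ to $f$, where $J=\theta H/H$. By Koebe's distortion theorem, $1/k\le|J|\le k$ for $|W|\le re^{-\sigma}$. Let $\varrho(z)=\max_{|W|=r_*}|H(z,W)|$. This function is continuous and at least $1/2$.

Fix $z$, and choose $W_0$ with $|W_0|=r_*$ such that $w_0=H(z,W_0)$ has modulus $\varrho(z)$. The function
\[
F=\frac{H}{(w_0-H)J}
\]
has a single pole in $|W|<r$, at $W_0$, with residue $-W_0/J(W_0)^2$. Apply Koebe's $1/4$-theorem to the disc of center $W_0$ and radius $\sigma r_*$. It gives $|H-w_0|\ge|w_0|/k^2$ on the circle $|W|=re^{-\sigma}$, and so $|F|\le2k^3$ there. By the residue theorem, the coefficient of $W^q$ in $F$ is
\[
W_0^{-q}\bigl(J(W_0)^{-2}+O(k^3e^{-\lambda^4})\bigr).
\]
Near $W=0$ we have $F=\sum_{j\ge1}(H/w_0)^j/J$. Let $c_j(z)$ be the coefficient of $(W/r_*)^q$ in $(H/\varrho)^j/J$. It follows that $\sum_{j=1}^q|c_j(z)|\ge1/(2k^2)$ for every $z$. Put
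\[
b_{n+1}=b_n+p,\qquad p=\delta\,e_{-q\alpha'}\,\frac{\sum_{j=1}^q\bar c_j\,(w/\varrho)^j}{\sum_{j=1}^q|c_j|^2}.
\]
Then $|p|\le\delta k^{O(1)}$ on $\{|w|\le\varrho(z)\}$. This set contains $\{|w|\le1/2\}$, which gives the second part of (iii). It also contains the image of $\{|W|\le r_*\}$. So the new $f$ satisfies $\|f\|_{r_*e^{-1/k}}\le\delta k^{O(1)}$, and the coefficient of $u$ in $\Pi f$ is $\delta+O(e^{-\lambda^4})$.

\smallskip\noindent\textbf{Step 2: averaging.}
We use repeated averaging, as in \cite{Neishtadt}. We have $Z=\bar D'+(\eps+f)\theta$, with $|\eps|\le\delta$. Suppose that $f=\gamma+\xi$, where $\gamma$ is resonant and both terms have norm at most $\delta k^{O(1)}$. Solve $\bar D'\phi=\Pi\xi-\xi$ with $\|\phi\|=O(k)\|\xi\|$, and take $We^\phi$ as the new coordinate. Then $f$ becomes
\[
\gamma+\Pi\xi+(\eps+f)\theta\phi,
\]
expressed in the new coordinate. Multiply the radius by $e^{-1/k^4}$. By Cauchy's estimates, the new $f$ equals $(\gamma+\Pi\xi)+\xi'$ with $\|\xi'\|\le\delta k^{O(1)}\|\xi\|$.

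Start from $\gamma=0$ and repeat this $k^3$ times. The remainders decrease geometrically, so the bounds are uniform. We obtain, on radius $r_*e^{-2/k}$, a change of variable with $\|\theta\psi\|\le\delta k^{O(1)}$, after which
\[
f=\gamma(u)+\xi,\qquad \|\xi\|\le e^{-k^3},\qquad\|\gamma\|\le\delta k^{O(1)},\qquad\gamma'(0)=\delta(1+o(1)).
\]
We keep the names $W$ and $u$ for the new variables. Since $q\le2k$, the function $\gamma$ is defined for $|u|\le e^{-4}$.

\smallskip\noindent\textbf{Step 3: removing the resonant part.}
Let $h(U)=U+(\gamma'(0)/\eps)U^2+\cdots$ be the convergent solution of
\[
Uh'(U)=h\cdot\bigl(1+\gamma(h)/\eps\bigr),
\]
which linearizes a vector field in one variable. Let $R$ be the largest radius on which $h$ is holomorphic with $|h|<e^{-5}$. On this disc $h$ is univalent. Indeed, $h(U_1)=h(U_2)$ implies $h(tU_1)=h(tU_2)$ for $0<t\le1$ by the differential equation, and so $U_1=U_2$. Bieberbach's inequality now gives
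\[
R\le3|\eps|/\delta\le|\eps|^{1/2}.
\]
The differential equation also extends $h$ beyond $|U|=R$. By maximality, $|h|=e^{-5}$ at some point of this circle.

Make the change of variable
\[
W=Y\,\bigl(h(U)/U\bigr)^{1/q},\qquad U=e_{-q\alpha'}\cdot(Y/r_*)^q,\qquad |Y|\le r^*:=r_*R^{1/q}.
\]
It is univalent in $Y$, satisfies $u=h(U)$, and preserves $\bar D'$. Its logarithmic derivative is $J_1=Y\partial_YW/W=1+\gamma/\eps$. So it transforms $Z$ into $\bar D+(\xi/J_1)\theta$. By Koebe's theorem, $|J_1|\ge1/(3k')$ for $|Y|\le r^*e^{-1/k'}$. Hence
\[
\|\xi/J_1\|_{r^*e^{-2/k'}}\le3(k')^2e^{-k^3}\le(k')^{-3}\,\Omega(k').
\]
Apply Lemma \ref{L:linear} with $l=k'$ and $s=1/k'$. Let $H_{n+1}$ be the composition of $H$ with these three changes of variable, and $r_{n+1}=r^*e^{-3/k'}$. Then (i) holds. For (ii), we have $|J_1|\le\delta k^{O(1)}/|\eps|$ and $\log k'\le4k^2$, so that
\[
|\theta H_{n+1}|\le\delta k^{O(1)}k'\le k'/(\log k')^6 .
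\]
The same bound holds on $|Y|\le r^*$ before the last change of variable.

For (iii), fix $z$. The image of the circle $|Y|=r^*$ contains $q$ equally spaced points of the circle $|W|=r_*e^{-5/q}$. After the change of Step 2, one of them is within $O(\sigma)$, in the coordinate $\log W$, of a point of $|W|=r$ where $|H|$ is maximal. This costs $O(\lambda^{-2})$. The last change of variable and the last reductions of radius move $\log Y$ by $O(1/k')$, which costs $O((\log k')^{-6})$. This proves (iii).

\smallskip\noindent\textbf{Conclusion.}
At each resonant scale, $r_{n+1}\le r_n|\eps|^{1/(4k)}$. So $r_n\to0$ by \eqref{E:sum}. Suppose that all the $b_n$ satisfy $(G_A)$. By (i), $H_n(0,\cdot)$ agrees up to order $k_n$ with the inverse of the series $we^{\varphi(0,w)}$ attached to $b_n$. The coefficients of this inverse are bounded by $A_1^j$, with $A_1$ independent of $n$. So the Taylor polynomial of degree $k_n$ of $H_n(0,\cdot)$ is $O(r_n)$ for $|W|\le r_n$. Since $|H_n|\le1$, Schwarz's lemma applied to the remainder gives, for large $n$,
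\[
|H_n(0,W)|\le O(r_n)+2e^{-\lambda^4}\qquad\text{for }|W|\le r_ne^{-\sigma}.
\]
But (ii) and (iii) show that $|H_n(0,W)|\ge1/2$ somewhere on this disc. This is a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $N'=N$. By Proposition \ref{P:criterion}, it suffices to show that each $\FF_\rho$ is dense in $\FF$.

In case (a) this is Lemma \ref{L:positive}. In case (b), Riemann--Roch gives $H^1(C,N^{-n})\ne0$ for all $n$. In case (c) with $N$ torsion, the same holds for the multiples $n$ of the order of $N$. So Lemma \ref{L:Ueda}\,(1) applies to both. In all these cases $\Phi_*$ and $\ell$ are arbitrary. The choice $\ell=1$ gives the first assertion. Taking $\Phi_*$ to represent a given germ, and $\ell$ large, gives the second.

In case (c) with $N$ not torsion, take $\FF=\BB$ and combine Proposition \ref{P:elliptic}\,(2) with Lemma \ref{L:Ueda}\,(2). The second assertion is automatic here, because the formal series $\varphi$ and $\zeta$ of Section \ref{S:elliptic} linearize every germ to all orders.
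\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
In cases (a), (b), (c) we apply Theorem \ref{T2}. Three cases remain. If $\deg N<0$, the curve can be contracted \cite{Grauert}. If $\deg N=0$ and $g=0$, the germ is a product \cite{Savelev}. If $\deg N=0$, $g=1$ and the Brjuno condition holds, the germ retracts onto $C$ by Proposition \ref{P:elliptic}\,(1). In each of them there is a non-constant meromorphic function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Clearly (2) implies (1). Let $N'\subset N$ be a subbundle of maximal slope, and of minimal rank among those. It is stable. If its degree is positive, Lemma \ref{L:positive} and Proposition \ref{P:criterion} give (2), in any genus. If its degree is zero and $g\ge2$, we use Lemma \ref{L:flat} instead.

Suppose that $g=1$ and that $N'$ is a line subbundle of degree zero failing the Brjuno condition. Take $\ell=1$. The surface $S_\Phi$ depends only on the restriction of $\Phi$ to $N'$. Any small perturbation of this restriction extends to $N$, by making it independent of $y''$. So the proof of Theorem \ref{T2} shows that each $\FF_\rho$ is dense, and (2) holds.

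Conversely, suppose that all non-zero subbundles of $N$ have negative degree. Then $N^*$ is ample \cite{Hartshorne}, so $C$ can be contracted in any $(X,C)$ \cite{Grauert}, and (1) fails.

It remains to show that (1) fails when $g=0$ and $N=\bigoplus\OO(-a_i)$ with all $a_i\ge0$. Write $X=X_\Phi$, and choose cocycles $\eta_1(x),\dots,\eta_h(x)$ on the annulus that form a basis of $H^1(C,N)$. The gluing map
\[
(x,y,t)\mapsto\Bigl(\Phi(x,y)+\bigl(0,\textstyle\sum t_j\eta_j(x)\bigr),\ t\Bigr),\qquad t\in\CC^h,
\]
defines a germ of manifold $(\widetilde X,C)$ containing $X$. Its normal bundle is an extension
\[
0\to N\to\widetilde N\to\OO^h\to0
\]
whose coboundary $H^0(\OO^h)\to H^1(N)$ is bijective. Hence $H^1(\widetilde N)=0$. Also $H^0(\widetilde N(-1))=0$, so $\widetilde N=\OO^s\oplus\OO(-1)^m$. By Kodaira's theorem \cite{Kodaira}, the deformations of $C$ sweep out a submanifold $\PP^1\times B\subset\widetilde X$, where $B$ is a ball of dimension $s$.

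We claim that $C$ is the common zero set of finitely many holomorphic functions on $(\widetilde X,C)$. This is clear if $m=0$. Otherwise, blow up $\PP^1\times B$. The exceptional divisor fibres over $B$ with fibre $\PP^1\times\PP^{m-1}$, and its conormal bundle is $\OO(1,1)$ on the fibres. Fujiki's theorem \cite[Theorem 2]{Fujiki} states that a Cartier divisor can be blown down along a proper surjective map $f$ if its conormal bundle is $f$-ample and $R^1f_*$ vanishes on the positive powers of that bundle. So our divisor can be blown down to $B$. Local equations of the image of $C$, which is a point, pull back to the required functions. One of them is non-constant on $X$.
\end{proof}

\end{document}
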